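\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dad}{\operatorname{dad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\thepara\ }
\newenvironment{claim}[1]{\noindent\textsc{#1:}\ \itshape}{\par\smallskip}
\newenvironment{pf}{\noindent\textsc{Proof:}\ }{\hfill$\square$\par}

\title{Strongly self-absorbing Cartan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Call a Cartan pair $(D\subset A)$, $A\neq\C$, strongly self-absorbing if some
isomorphism onto its tensor square is conjugate to the first factor embedding
by a unitary in the $C^*$-algebra generated by sequences of normalisers. We
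show that the standard diagonals in UHF algebras of infinite type are the only
examples. In particular, the Jiang--Su algebra and the Cuntz algebras contain
no such pair. The proof relates the size of the coefficients of an approximate
half flip to the dimension of the underlying groupoid. This relation also
characterises the $C^*$-diagonals whose groupoids are minimal and have finite
dynamic asymptotic dimension and finite-dimensional unit space.
\end{abstract}

\maketitle

\section{Introduction}

The strongly self-absorbing $C^*$-algebras of \cite{TW} organise much of the
structure theory of nuclear $C^*$-algebras. Each known example has a Cartan
subalgebra and hence, by \cite{R2}, a dynamical model. For the Jiang--Su algebra
$\Zh$, diagonals have been constructed by Deeley, Putnam and Strung
(\cite{DPS}), by X.\ Li (\cite{Li}) and by Obermeyer and Winter (\cite{OW}).
Diagonals in Cuntz algebras appear in \cite{SW} and \cite{ES}, and non-standard
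diagonals in the CAR algebra in \cite{KW}.

Can one choose such a model so that strong self-absorption takes place in the
dynamics itself? A positive answer for $\Zh$ would provide a dynamical
Jiang--Su algebra, and one could then look for a counterpart, for the diagonal
dimension of \cite{LLW}, of Winter's theorem that finite nuclear dimension
forces simple algebras to absorb $\Zh$ (\cite{Wi}). The earlier negative results
known to us concern particular models. Ara and Corti\~nas showed that the
Leavitt algebra $L_2$ is not isomorphic to its tensor square (\cite{AC}), and
Choi, Gardella and Thiel proved the analogous statement for the $L^p$-Cuntz
algebras, $p\neq2$, by way of their groupoids (\cite{CGT}). Kopsacheilis and
Winter distinguished a sequence of diagonals in the CAR algebra by their
diagonal dimensions (\cite{KW}).

Here we answer the question for all Cartan pairs at once. A strongly
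self-absorbing pair is the standard diagonal of a UHF algebra of infinite type
(Theorem \ref{main}). The spectrum, the isotropy and the twist are arbitrary at
the outset, and we assume neither finiteness nor any form of comparison. We also
show that a pair of finite diagonal dimension can absorb only AF pairs
(Corollary \ref{diagdim}).

The question needs a definition, and we know of no standard one for pairs. The
obvious choice is to ask that the unitaries implementing self-absorption be
normalisers. We allow much more, namely any unitary in the $C^*$-algebra
generated by bounded sequences of normalisers. The proof uses still less: above
each point of the spectrum, some coefficient of the unitary should stay away
from zero. A restriction of this kind is unavoidable, see \ref{necessary}.

The quantity just described, which we call the height of the half flip, bounds
both the dimension of the spectrum and the dynamic asymptotic dimension of
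Guentner, Willett and Yu (Theorem \ref{height-dimension}). For diagonals there
is a converse (Theorem \ref{converse}). On the other hand, dimension grows under
tensor powers of any pair which is not AF, and this is what rules out
self-absorption.

The idea of reading structure off an approximately inner flip is due to Effros
and Rosenberg (\cite{ER}). The passage from almost invariant functions to covers
in Section 2 is a groupoid version of an argument from coarse geometry, cf.\
\cite{CDV} and \cite{GWY}. The lower bounds in Section 4 are applications of
Lebesgue's covering theorem.

\section{Cartan pairs and their half flips}

\para\label{notation}
\textsc{Notation:} A \emph{pair} $(D\subset A)$ is a separable unital
$C^*$-algebra with a Cartan subalgebra. We use the following facts from
\cite{R2}. There are a second countable Hausdorff \'etale groupoid $G$, with
compact unit space $X$, and a twist over $G$, such that $A$ is the reduced
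twisted groupoid $C^*$-algebra and $D=C(X)$. The groupoid is an invariant of the
pair. It is principal precisely when $D$ is a $C^*$-diagonal.

Elements of $A$ are continuous sections, vanishing at infinity, of a Hermitian
line bundle $L$ over $G$, and they multiply by convolution. Write $s$ and $r$
for source and range, $G_x=s^{-1}(x)$, and $E:A\to D$ for the conditional
expectation. Then
\begin{equation}\label{coefficients}
|a(\gamma)|\le\|a\|
\qquad\text{and}\qquad
\sum_{\gamma\in G_x}|a(\gamma)|^2=E(a^*a)(x).
\end{equation}
The normalisers of $D$ are the elements whose open support is a bisection.
Compactly supported normalisers span a dense subspace of $A$.

All tensor products are minimal. The tensor product of two pairs is a pair, and
its groupoid is the product of the two groupoids (\cite{BL}, Lemma 5.1). We
denote by $\iota_1,\iota_2:A\to A\otimes A$ the two factor embeddings.

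\para\label{equivalence}
Let $\mathcal{N}(A)$ be the closed linear span, in $\ell^\infty(A)/c_0(A)$, of
the classes of bounded sequences of normalisers. This is a $C^*$-algebra
containing $A$. By a \emph{map of pairs} we mean a unital $*$-homomorphism
$A\to B$ which sends normalisers to normalisers. Such a map induces a
$*$-homomorphism $\mathcal{N}(A)\to\mathcal{N}(B)$.

For maps of pairs $\alpha,\beta:A\to B$ we write $\alpha\sim\beta$ if there is a
unitary $u\in\mathcal{N}(B)$ with $u\alpha(a)=\beta(a)u$ for all $a\in A$. This
is an equivalence relation, preserved by composition with maps of pairs on
either side. It implies approximate unitary equivalence, and it is implied by
approximate unitary equivalence through unitary normalisers.

\para\label{ssa}
\begin{claim}{Definition}
A pair $(D\subset A)$ is strongly self-absorbing if $A\neq\C$ and there is an
isomorphism $\varphi:A\to A\otimes A$ such that $\varphi(D)=D\otimes D$ and
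$\varphi\sim\iota_1$.
\end{claim}

\para\label{example}
\textsc{Example:} Let $A=\bigotimes_i M_{n_i}$, where every $n_i\geq 2$ occurs
infinitely often, and let $D$ be the tensor product of the diagonal matrices. A
size-preserving bijection between the tensor legs of $A$ and those of
$A\otimes A$ defines an isomorphism of pairs $\varphi$. On any finite set of
legs, $\varphi$ and $\iota_1$ differ by a finite permutation of legs. Such a
permutation is implemented by a permutation matrix, so the pair is strongly
self-absorbing.

\para\label{half-flip}
The argument of \cite{TW}, Proposition 1.5, carries over to pairs. We repeat it
in order to show that only maps of pairs occur.

\begin{claim}{Proposition}
If $(D\subset A)$ is strongly self-absorbing, then $\iota_1\sim\iota_2$.
\end{claim}

\begin{pf}
Put $\psi=\varphi^{-1}\iota_2$. Then $\iota_2=\varphi\psi\sim\iota_1\psi$. Let
$j_1,j_2,j_3:A\to A^{\otimes3}$ be the factor embeddings. Embedding $A\otimes A$
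as any two of the three factors, in either order, we obtain $j_l\sim j_k\psi$
whenever $k\neq l$. Thus
\[
j_1\psi\sim j_2\sim j_3\psi\sim j_1 .
\]
Applying $\id\otimes\varphi^{-1}$ gives $\iota_1\psi\sim\iota_1$, and therefore
$\iota_2\sim\iota_1$.
\end{pf}

\para\label{height}
An \emph{isometric column} over $A\otimes A$ is a finite column $v=(v_i)$ with
$\sum_i v_i^*v_i=1$. We set
\[
\hgt(v)=\inf_{x,y\in X}\ \max\bigl\{|v_i(g,h)|^2 :
g\in G_x,\ h\in G_y,\ i\text{ arbitrary}\bigr\}.
\]
For fixed $x$ and $y$ the numbers $|v_i(g,h)|^2$ add up to one, by
\eqref{coefficients}. A unitary normaliser is a column of length one and of
height one.

\begin{claim}{Definition}
Let $0<\eta\le1$. The half flip of $(D\subset A)$ has height at least $\eta$ if,
for every finite $F\subset A$ and every $\varepsilon>0$, there is an isometric
column $v$ such that $\hgt(v)\ge\eta$ and
\begin{equation}\label{intertwine}
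\|v(a\otimes1)-(1\otimes a)v\|<\varepsilon\qquad(a\in F).
\end{equation}
It has positive height if this holds for some $\eta$.
\end{claim}

\noindent
In \eqref{intertwine}, the element $1\otimes a$ multiplies each entry of $v$.

\para\label{positive-height}
\begin{claim}{Proposition}
If $\iota_1\sim\iota_2$, then the half flip has positive height.
\end{claim}

\begin{pf}
Lift an implementing unitary of $\mathcal{N}(A\otimes A)$ to a sequence $(u_n)$
of unitaries. There is an $m$ such that, for all large $n$, the unitary $u_n$ is
within $1/4$ of a sum $w_n$ of $m$ normalisers. On $G_x\times G_y$ the section
$w_n$ is non-zero at no more than $m$ arrows. By \eqref{coefficients}, applied
to $u_n-w_n$, the sum of $|u_n|^2$ over the remaining arrows is at most $1/16$.
Hence $\hgt(u_n)\ge15/(16m)$.
\end{pf}

\section{Height and dimension}

In this section we extract two families of functions from an approximate half
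flip. The first controls the groupoid and the second its unit space.

\para\label{dad}
We recall \cite{GWY}, Definition 5.1, in the case of a compact unit space. One
has $\dad G\le d$ if, for each open relatively compact $K\subset G$, there is an
open cover $U_0,\ldots,U_d$ of $X$ such that each of the sets
\[
\{\gamma\in K: s(\gamma),r(\gamma)\in U_i\}
\]
generates a relatively compact subgroupoid. In particular, $\dad G=0$ means that
every compact subset generates a relatively compact subgroupoid.

\para\label{order-statistics}
\begin{claim}{Lemma}
Let $\mu\in C_0(G)$ be non-negative. Let $\mu_1(x)\ge\mu_2(x)\ge\cdots$ be its
values on $G_x$, listed with multiplicity and padded with zeros. Then each
$\mu_j$ is continuous on $X$.
\end{claim}

\begin{pf}
For $t\geq 0$, we have $\mu_j(x)>t$ if and only if $G_x$ contains $j$ distinct
arrows on which $\mu>t$. This is an open condition, since $G$ is \'etale and
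Hausdorff. For $t>0$, we have $\mu_j(x)\ge t$ if and only if $G_x$ contains $j$
distinct arrows of the compact set $\{\mu\ge t\}$. This is a closed condition,
because distinct arrows with a common source cannot converge to the same arrow.
\end{pf}

\para\label{height-dimension}
\begin{claim}{Theorem}
Suppose that the half flip of $(D\subset A)$ has height at least $\eta$, and let
$N=\lfloor1/\eta\rfloor$. Then $G$ is minimal, its isotropy groups have order at
most $N$, and
\[
\dim X\le N-1,\qquad \dad G\le N-1 .
\]
\end{claim}

\begin{pf}
Put $\sigma=\eta^{1/2}$ and $\tau=(N+1)^{-1/2}$, so that $\tau<\sigma$. Fix
$y\in X$.

\emph{An almost invariant function.} Let $K\subset G$ be compact and symmetric.
Choose a finite set $F$ of contractive normalisers such that every $\gamma\in K$
satisfies $|a(\gamma)|=1$ for some $a\in F$. Given $\varepsilon>0$, take $v$ as
in \ref{height} and define
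\[
\mu(g)=\max\{|v_i(g,h)|: h\in G_y,\ i\text{ arbitrary}\}.
\]
Since $G_y$ is closed and discrete, $\mu$ belongs to $C_0(G)$. For each $x$ we
have
\begin{equation}\label{mu}
\sum_{g\in G_x}\mu(g)^2\le1
\qquad\text{and}\qquad
\max_{g\in G_x}\mu(g)\ge\sigma .
\end{equation}

Let $\gamma\in K$ and $s(g)=r(\gamma)$, and pick $a\in F$ with $|a(\gamma)|=1$.
As $a$ is supported on a bisection, for $h\in G_y$ we have
\[
|(v_i(a\otimes1))(g\gamma,h)|=|v_i(g,h)| .
\]
The coefficient of $(1\otimes a)v_i$ at $(g\gamma,h)$ is either zero or of the
form $a(\alpha)v_i(g\gamma,\alpha^{-1}h)$, where $\alpha^{-1}h\in G_y$. Its
modulus is therefore at most $\mu(g\gamma)$. From \eqref{intertwine} we get
$\mu(g)\le\mu(g\gamma)+\varepsilon$, and by symmetry of $K$,
\begin{equation}\label{invariant}
|\mu(g)-\mu(g\gamma)|\le\varepsilon\qquad(\gamma\in K,\ s(g)=r(\gamma)).
\end{equation}

\emph{Isotropy.} Suppose that $K$ contains $N+1$ distinct elements $\gamma$ of
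the isotropy group at $x$, and take $\varepsilon<\sigma-\tau$. Choose $g\in G_x$
with $\mu(g)\ge\sigma$. Then $\mu>\tau$ on the $N+1$ distinct arrows $g\gamma$,
which contradicts \eqref{mu}.

\emph{Dynamic asymptotic dimension.} Put $c=(\sigma-\tau)/(2N)$ and take
$\varepsilon<c/2$. By \eqref{mu} we have $\mu_1\ge\sigma$ and
$\mu_{N+1}\le\tau$. So the sets
\[
U_j=\{x\in X:\mu_j(x)-\mu_{j+1}(x)>c\},\qquad j=1,\ldots,N,
\]
cover $X$, and they are open by Lemma \ref{order-statistics}. For $x\in U_j$,
let $S_j(x)\subset G_x$ consist of the $j$ arrows on which $\mu$ is largest. This
set is well defined and lies in the compact set $C=\{\mu\ge c\}$.

Let $\gamma\in K$ have source and range in $U_j$. Right multiplication by
$\gamma$ is a bijection $G_{r(\gamma)}\to G_{s(\gamma)}$ which changes $\mu$ by
less than $c/2$. Hence
\[
S_j(r(\gamma))\,\gamma=S_j(s(\gamma)).
\]
The same identity holds for products of such arrows, so the subgroupoid which
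they generate is contained in $C^{-1}C$. This proves $\dad G\le N-1$.

\emph{Covering dimension and minimality.} Let $\rho$ be a metric on $X$ and let
$\delta>0$. This time, let $F\subset D$ consist of the functions
$f_p=\rho(\cdot,p)$, where $p$ runs through a finite $\delta$-dense set, and let
$\varepsilon=\tau\delta$. Take a corresponding column $v$, and for $h\in G_y$
put
\[
W_h=\{x\in X:|v_i(g,h)|>\tau\text{ for some $i$ and some }g\in G_x\}.
\]
These sets are open. They cover $X$ because $\hgt(v)\geq\sigma^2>\tau^2$, and no
point lies in $N+1$ of them because $v$ is isometric.

The coefficient of $v_i(f_p\otimes1)-(1\otimes f_p)v_i$ at $(g,h)$ equals
\[
v_i(g,h)\bigl(f_p(s(g))-f_p(r(h))\bigr).
\]
So $x\in W_h$ implies $|f_p(x)-f_p(r(h))|<\delta$ for all $p$, and hence
$\rho(x,r(h))\le3\delta$. We have found an open cover of mesh at most $6\delta$
and multiplicity at most $N$, and we have shown that the orbit of $y$ is
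$3\delta$-dense. As $\delta$ and $y$ were arbitrary, $\dim X\le N-1$ and $G$ is
minimal.
\end{pf}

\section{A converse for diagonals}

The result of this section is not needed for the classification. It shows that
positive height is a mild condition when it is not combined with
self-absorption.

\para\label{compact}
\begin{claim}{Lemma}
If a compact subset $K$ of $G$ generates a relatively compact subgroupoid $H$,
then $H$ is compact.
\end{claim}

\begin{pf}
We may assume that $K$ is symmetric and contains $s(K)$. Since $H$ is covered by
finitely many bisections, its source fibres have at most $m$ elements for some
$m$. In a shortest word representing an element of $H$, the final segments are
distinct arrows with a common source. Thus $H=K^m$.
\end{pf}

\para\label{partition}
We shall use \cite{GWY}, Proposition 7.1, in the following form. Let
$\dad G\le e$, let $K\subset G$ be compact, and let $\varepsilon>0$. Then there
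are $\phi_0,\ldots,\phi_e\in C(X,[0,1])$ such that
\begin{itemize}
\item[(i)] $\sum_i\phi_i^2=1$;
\item[(ii)] $|\phi_i(s(\gamma))-\phi_i(r(\gamma))|<\varepsilon$ for
$\gamma\in K$;
\item[(iii)] for each $i$, the arrows of $K$ with source and range in the closed
support of $\phi_i$ generate a relatively compact subgroupoid.
\end{itemize}

\para\label{converse}
\begin{claim}{Theorem}
Let $D$ be a $C^*$-diagonal in $A$. The half flip has positive height if and
only if $G$ is minimal and both $d=\dim X$ and $e=\dad G$ are finite. In this
case the height is at least $1/M$, where $M=(e+1)(d+1)^2$.
\end{claim}

\begin{pf}
One implication is Theorem \ref{height-dimension}. For the other, let $F$ be a
finite set of compactly supported contractive normalisers and let
$\varepsilon>0$. Let $K$ be a compact symmetric set containing $X$ and the
supports of the elements of $F$. Choose $\phi_0,\ldots,\phi_e$ as in
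\ref{partition}.

\emph{Towers.} Fix $i$ and write $\phi=\phi_i$ and $Z=\supp\phi$. The
subgroupoid $H$ in \ref{partition}(iii) is compact by Lemma \ref{compact}. Since
$G$ is principal, $H$ is a closed equivalence relation on $Z$ with finite
classes. Let $q:Z\to Z/H$ be the quotient map. As $H\setminus X$ is compact,
distinct equivalent points are uniformly separated. So the compact metrisable
space $Z/H$ is a finite union of homeomorphic copies of closed subsets of $Z$,
and $\dim Z/H\le d$.

Let $x_0\in Z$ and list the arrows of $H$ with source $x_0$ as
$g_0,\ldots,g_m$. Choose open bisections $B_t\ni g_t$ with a common source $V$
and with pairwise disjoint ranges $V_t$. Choose sections $b_t$ of $L$ over $B_t$
of modulus one. After shrinking $V$, we may assume that for each $a\in F$ and
each $t$ one of the following holds:
\begin{itemize}
\item[(a)] $|a|<\varepsilon$ on all arrows with source in $V_t$;
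\item[(b)] for some $t'$ and some $c\in\C$, the section $a$ is nowhere zero on
$B_{t'}B_t^{-1}$ and satisfies $|a-c\,b_{t'}b_t^*|<\varepsilon$ there;
\item[(c)] each point of $V_t$ is the source of an arrow $\gamma\notin H$ with
$a(\gamma)\neq0$.
\end{itemize}
These cases arise according to whether $a$ vanishes on $G_{r(g_t)}$, is non-zero
on an arrow of this fibre lying in $H$, or is non-zero on one outside $H$.

The set $\bigcup_tV_t$ contains a saturated neighbourhood in $Z$ of the class of
$x_0$. We can therefore find a finite partition of unity $\sum_j\chi_j^2=1$ on
$Z/H$, of multiplicity at most $d+1$, such that each $\chi_j\circ q$ is
compactly supported in one of these towers. Let
$f_{ij}=\phi\cdot(\chi_j\circ q)$, extended by zero to a continuous function on
$X$.

\emph{The column.} Fix $j$, and let $V$, $V_t$, $b_t$ be the data of its tower.
By minimality, and because $\dim X=d$, there are finitely many normalisers
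$n_l$, compactly supported on arrows with range in $V$, such that
$\sum_ln_l^*n_l=1$ and such that at most $d+1$ of the functions $n_l^*n_l$ are
non-zero at any point. Put
\[
v_{ijl}=\sum_t b_t^*f_{ij}\otimes b_tn_l .
\]
As the $V_t$ are disjoint, this is a normaliser, and
$v_{ijl}^*v_{ijl}=f_{ij}^2\otimes n_l^*n_l$. Thus $v=(v_{ijl})$ is an isometric
column. It has at most $M$ non-zero coefficients with any given source, so
$\hgt(v)\ge1/M$.

\emph{The estimate.} Fix $a\in F$ and $i,j,l$, and write $f=f_{ij}$,
$P=v_{ijl}(a\otimes1)$ and $Q=(1\otimes a)v_{ijl}$. Both $P$ and $Q$ are
normalisers. We claim that all coefficients of $P-Q$ have modulus at most
$3\varepsilon$.

Consider the coefficients with source $(x,y)$. Let $\gamma:x\to x'$ be the arrow
in $G_x$ on which $a$ is non-zero, if there is one. We then have
\begin{equation}\label{f}
|f(x)-f(x')|<\varepsilon .
\end{equation}
Indeed, if $x,x'\in Z$, then $\gamma\in H$, so $q(x)=q(x')$ and
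\ref{partition}(ii) applies. If one of the two points is outside $Z$, then
$\phi<\varepsilon$ at both.

If $f(x)=0$, then $Q$ vanishes at this source, and $|P|<\varepsilon$ by
\eqref{f}. Suppose that $f(x)\neq0$, so that $x\in Z\cap V_t$ for some $t$.
\begin{itemize}
\item In case (a), both $|P|$ and $|Q|$ are less than $\varepsilon$.
\item In case (c), we have $x'\notin Z$. So $P$ vanishes at this source, and
$|Q|\le f(x)<\varepsilon$.
\item In case (b), the coefficients of $P$ and $Q$ sit on the same arrow. They
are the multiples $f(x')c'$ and $f(x)c''$ of the coefficient of
$b_t^*\otimes b_{t'}n_l$, where $c'$ and $c''$ have modulus at most one and are
within $\varepsilon$ of $c$. By \eqref{f} they differ by at most $3\varepsilon$.
\end{itemize}
This proves the claim.

In any regular representation of $G\times G$, the column
$v(a\otimes1)-(1\otimes a)v$ is a matrix with at most two non-zero entries in
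each row and at most $2M$ in each column. By the Schur test its norm is at most
$6\varepsilon\sqrt M$. Since $M$ does not depend on $F$ or $\varepsilon$, and
since compactly supported normalisers span a dense subspace, the theorem
follows.
\end{pf}

\section{Tensor powers}

We call a pair an \emph{AF pair} if it comes from an AF equivalence relation
with the trivial twist. By Krieger's theorem (\cite{Kr}, see also \cite{R1},
Section III.1), an AF pair is determined up to isomorphism by the ordered group
$\mathrm{K}_0(A)$ with its order unit. In particular, the only AF pair in a
matrix algebra or a UHF algebra is the standard one.

\para\label{AF}
The next statement is well known.

\begin{claim}{Lemma}
If $G$ is principal and $\dim X=\dad G=0$, then $(D\subset A)$ is an AF pair.
\end{claim}

\begin{pf}
The groupoid $G$ is an increasing union of compact open sets containing $X$. By
Lemma \ref{compact}, the open subgroupoids $G_n$ which these generate are
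compact. Each $G_n$ is a finite disjoint union of groupoids
$Y\times\{1,\ldots,m\}^2$, with $Y$ compact and totally disconnected. So $G$ is
an AF equivalence relation.

On such a piece, choose sections of $L$ of modulus one over the arrows leaving
the first level, taking the unit on that level itself. Their products with each
other's adjoints trivialise the twist over $G_n$. Two trivialisations over $G_n$
differ by the coboundary of a continuous function $X\to\mathbb{T}$, and this
coboundary extends to $G_{n+1}$. The trivialisations can therefore be chosen
compatibly.
\end{pf}

\para\label{lebesgue}
Recall Lebesgue's covering theorem (see \cite{En}): if the cube $[0,\ell]^k$ is
covered by finitely many closed sets, none of which meets two opposite faces,
then some point lies in $k+1$ of them. Applying this to unions of unit cubes
centred at lattice points gives the following form.

\begin{claim}{Lemma}
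Let $\ell\geq1$. Label the points of $\{0,\ldots,\ell\}^k$ in such a way that no
label occurs on two opposite faces. Then the vertices of some unit cell carry at
least $k+1$ different labels.
\end{claim}

\para\label{absorption}
\begin{claim}{Theorem}
Let $(D\subset A)$ be a pair such that $\dim X$ and $\dad G$ are finite and the
isotropy groups of $G$ have bounded order. Let $(D'\subset A')$ be any pair with
\[
(D\otimes D'\subset A\otimes A')\cong(D\subset A).
\]
Then $(D'\subset A')$ is an AF pair.
\end{claim}

\begin{pf}
Let $H$ be the groupoid of $(D'\subset A')$ and let $Y$ be its unit space. We
have $G\cong G\times H^k$ for every $k$. We verify the hypotheses of Lemma
\ref{AF} for $H$.

If $H$ had a non-trivial isotropy group, then $G$ would have isotropy groups of
order at least $2^k$ for every $k$. So $H$ is principal.

Suppose that some component of $Y$ contains two points $p\neq p'$. Fix a metric
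$\rho$ on $Y$ and give $Y^k$ the maximum metric. Take a finite open cover of
$Y^k$ of mesh less than $\rho(p,p')$, and choose $\lambda>0$ so that every open
$\lambda$-ball lies in a member of the cover. There is a chain
$p=p_0,\ldots,p_\ell=p'$ with steps of length less than $\lambda$. Label
$\mathbf{l}\in\{0,\ldots,\ell\}^k$ by a member of the cover which contains the
$\lambda$-ball around $(p_{l_1},\ldots,p_{l_k})$. No label occurs on opposite
faces. By Lemma \ref{lebesgue}, the cover has multiplicity at least $k+1$. Hence
$\dim X\ge\dim Y^k\ge k$ for all $k$, which is impossible. So $Y$ is totally
disconnected, and $\dim Y=0$.

Finally, suppose that a compact symmetric set $K$, with $Y\subset K\subset H$,
generates a subgroupoid which is not relatively compact. Let $d=\dad G$ and
$k=d+1$. Apply \ref{dad} in $G\times H^k$ to an open relatively compact set
containing $X\times K^k$, where $K^k$ is the Cartesian power. We obtain open sets
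$U_0,\ldots,U_d$ and a compact set $C$ containing the $d+1$ corresponding
subgroupoids. Let $C_0\subset H$ be the union of $Y$ and the $k$ coordinate
projections of $C$.

Choose composable $\gamma_1,\ldots,\gamma_\ell\in K$ with
$\gamma_1\cdots\gamma_\ell\notin C_0$. Put $w_0=r(\gamma_1)$ and
$w_l=\gamma_1\cdots\gamma_l$. Fix $x\in X$ and define
\[
w_{\mathbf{l}}=(x,w_{l_1},\ldots,w_{l_k})\in G\times H^k,
\qquad \mathbf{l}\in\{0,\ldots,\ell\}^k .
\]
Call two lattice points adjacent if they lie in a common unit cell. For adjacent
points we have $w_{\mathbf{l}}^{-1}w_{\mathbf{l}'}\in X\times K^k$. Colour
$\mathbf{l}$ by an index $i$ such that $s(w_{\mathbf{l}})\in U_i$, and label it
by its connected component within its colour class.

If $\mathbf{l}$ and $\mathbf{l}'$ have the same label, then
$w_{\mathbf{l}}^{-1}w_{\mathbf{l}'}\in C$. If moreover $l_j=0$ and $l'_j=\ell$,
then the corresponding coordinate of this arrow is $w_\ell\notin C_0$, which is
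absurd. So no label occurs on opposite faces, and some cell carries $k+1$
labels. Within one cell, different labels have different colours. There are only
$k$ colours, a contradiction. Thus $\dad H=0$.
\end{pf}

\para\label{diagdim}
By \cite{LLW}, a pair of finite diagonal dimension is a diagonal pair, and both
$\dim X$ and $\dad G$ are bounded by its diagonal dimension. We obtain:

\begin{claim}{Corollary}
A pair of finite diagonal dimension absorbs only AF pairs. In particular, it
absorbs no Cartan pair in $\Zh$, $\Oh_2$ or $\Oh_\infty$. A pair which is
isomorphic to its tensor square is either AF or of infinite diagonal dimension.
\end{claim}

\section{Classification}

\para\label{UHF}
The following is the half flip version of a result of \cite{ER}.

\begin{claim}{Lemma}
Let $A$ be a unital AF algebra such that $\iota_1$ and $\iota_2$ are
approximately unitarily equivalent. Then $A$ is a matrix algebra or a UHF
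algebra.
\end{claim}

\begin{pf}
For $x\in\mathrm{K}_0(A)$ we have $x\otimes[1]=[1]\otimes x$ in
$\mathrm{K}_0(A\otimes A)=\mathrm{K}_0(A)\otimes\mathrm{K}_0(A)$. As
$\mathrm{K}_0(A)$ is torsion free, $x$ is a rational multiple of $[1]$. As it is
unperforated and $[1]$ is positive, $\mathrm{K}_0(A)$ is order isomorphic to a
subgroup of $\Q$ containing $[1]=1$. Elliott's classification of AF algebras
(\cite{El}) completes the proof.
\end{pf}

\para\label{main}
We now come to the main result.

\begin{claim}{Theorem}
For a pair $(D\subset A)$ with $A\neq\C$, the following are equivalent:
\begin{itemize}
\item[(i)] $(D\subset A)$ is strongly self-absorbing.
\item[(ii)] $(D\subset A)$ is isomorphic to its tensor square, its half flip has
positive height, and $\iota_1$ and $\iota_2$ are approximately unitarily
equivalent.
\item[(iii)] $(D\subset A)$ is isomorphic to a UHF algebra of infinite type with
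its standard diagonal.
\end{itemize}
\end{claim}

\begin{pf}
(i) $\Rightarrow$ (ii) follows from Propositions \ref{half-flip} and
\ref{positive-height}.

(ii) $\Rightarrow$ (iii): By Theorem \ref{height-dimension}, the pair satisfies
the hypotheses of Theorem \ref{absorption}. It absorbs itself, so it is an AF
pair. By Lemma \ref{UHF}, $A$ is a matrix algebra or a UHF algebra. Since
$A\cong A\otimes A$ and $A\neq\C$, it is UHF of infinite type. The diagonal is
the standard one by Krieger's theorem.

(iii) $\Rightarrow$ (i) is Example \ref{example}.
\end{pf}

\para\label{none}
\begin{claim}{Corollary}
There is no strongly self-absorbing Cartan pair in $\Zh$, in $\Oh_2$, in
$\Oh_\infty$, or in the tensor product of $\Oh_\infty$ with a UHF algebra. A UHF
algebra of infinite type contains exactly one, up to automorphism.
\end{claim}

\para\label{normalisers}
When the implementing unitaries are close enough to being normalisers,
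self-absorption is not needed.

\begin{claim}{Corollary}
For a pair $(D\subset A)$, the following are equivalent:
\begin{itemize}
\item[(i)] The flip on $A\otimes A$ is a pointwise limit of conjugations by
unitary normalisers.
\item[(ii)] For some $\eta>1/2$, the maps $\iota_1$ and $\iota_2$ are
approximately unitarily equivalent through unitaries of height at least $\eta$.
\item[(iii)] $(D\subset A)$ is a matrix algebra or a UHF algebra with its
standard diagonal.
\end{itemize}
\end{claim}

\begin{pf}
Unitary normalisers have height one, so (i) implies (ii). Under (ii), Theorem
\ref{height-dimension} applies with $N=1$, and (iii) follows from Lemmas
\ref{AF} and \ref{UHF} and Krieger's theorem. Finally, the flip on
$M_n\otimes M_n$ is implemented by a permutation matrix, so (iii) implies (i).
\end{pf}

\para\label{necessary}
\textsc{Remark:} The condition on the height cannot be removed from Theorem
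\ref{main}(ii). Let $A$ be a strongly self-absorbing $C^*$-algebra with a Cartan
subalgebra $D$. Then $(D^{\otimes\infty}\subset A^{\otimes\infty})$ is a pair
(\cite{BL}, Theorem 3.6), and reindexing identifies it with its tensor square.
By \cite{TW}, Corollary 1.11, the algebra $A^{\otimes\infty}$ is isomorphic to
$A$ and has approximately inner flip. In particular, $\Zh$ does contain pairs
isomorphic to their tensor squares.

Theorem \ref{main} describes the price. Take any such pair in $\Zh$, and any
sequence of unitaries $u_n$ which approximately implements its half flip. Then
$\hgt(u_n)\to0$. That is, there are units above which all coefficients of $u_n$
are uniformly small.

\para
Theorem \ref{converse} produces isometric columns, not unitaries. We do not know
whether the two can be reconciled.

\begin{claim}{Question}
Let $(D\subset A)$ have finite diagonal dimension, and suppose that $A$ has
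approximately inner flip. Does it follow that $\iota_1\sim\iota_2$?
\end{claim}

\begin{thebibliography}{99}

\bibitem{AC} P.~Ara and G.~Corti\~nas, \emph{Tensor products of Leavitt path
algebras}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{141} (2013), 2629--2639.

\bibitem{BL} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT problem},
Adv.\ Math.\ \textbf{316} (2017), 748--769.

\bibitem{CDV} M.~Cencelj, J.~Dydak and A.~Vavpeti\v{c}, \emph{Property A and
asymptotic dimension}, Glas.\ Mat.\ Ser.\ III \textbf{47} (2012), 441--444.

\bibitem{CGT} Y.~Choi, E.~Gardella and H.~Thiel, \emph{Rigidity results for
$L^p$-operator algebras and applications}, Adv.\ Math.\ \textbf{452} (2024).

\bibitem{DPS} R.~J.~Deeley, I.~F.~Putnam and K.~R.~Strung, \emph{Constructing
minimal homeomorphisms on point-like spaces and a dynamical presentation of the
Jiang--Su algebra}, J.\ Reine Angew.\ Math.\ \textbf{742} (2018), 241--261.

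\bibitem{ER} E.~G.~Effros and J.~Rosenberg, \emph{$C^*$-algebras with
approximately inner flip}, Pacific J.\ Math.\ \textbf{77} (1978), 417--443.

\bibitem{El} G.~A.~Elliott, \emph{On the classification of inductive limits of
sequences of semisimple finite-dimensional algebras}, J.\ Algebra \textbf{38}
(1976), 29--44.

\bibitem{En} R.~Engelking, \emph{Theory of dimensions, finite and infinite},
Heldermann, 1995.

\bibitem{ES} S.~Evington and P.~Sibbel, \emph{$C^*$-diagonals with Cantor
spectrum in Cuntz algebras}, preprint.

\bibitem{GWY} E.~Guentner, R.~Willett and G.~Yu, \emph{Dynamic asymptotic
dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras},
Math.\ Ann.\ \textbf{367} (2017), 785--829.

\bibitem{KW} G.~Kopsacheilis and W.~Winter, \emph{Paper-folding models for the
CAR algebra}, preprint.

\bibitem{Kr} W.~Krieger, \emph{On a dimension for a class of homeomorphism
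groups}, Math.\ Ann.\ \textbf{252} (1980), 87--95.

\bibitem{LLW} K.~Li, H.-C.~Liao and W.~Winter, \emph{The diagonal dimension of
sub-$C^*$-algebras}, arXiv:2303.16762.

\bibitem{Li} X.~Li, \emph{Every classifiable simple $C^*$-algebra has a Cartan
subalgebra}, Invent.\ Math.\ \textbf{219} (2020), 653--699.

\bibitem{OW} L.~Obermeyer and W.~Winter, \emph{A $C^*$-diagonal in the Jiang--Su
algebra via entangled matrix cones}, arXiv:2607.03129.

\bibitem{R1} J.~Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture
Notes in Math.\ \textbf{793}, Springer, 1980.

\bibitem{R2} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish
Math.\ Soc.\ Bull.\ \textbf{61} (2008), 29--63.

\bibitem{SW} P.~Sibbel and W.~Winter, \emph{A Cantor spectrum diagonal in
$\Oh_2$}, preprint.

\bibitem{TW} A.~S.~Toms and W.~Winter, \emph{Strongly self-absorbing
$C^*$-algebras}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{359} (2007), 3999--4029.

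\bibitem{Wi} W.~Winter, \emph{Nuclear dimension and $\Zh$-stability of pure
$C^*$-algebras}, Invent.\ Math.\ \textbf{187} (2012), 259--342.

\end{thebibliography}

\end{document}
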